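\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cA}{{\cal A}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\tU}{\tilde U}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\begin{center}
{\large\bf The Threshold for Ferromagnetism in Hubbard Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We locate the boundary of the ferromagnetic phase in Hubbard models with finite-range hopping, dispersive bands and finite repulsion. For Tasaki's models, in any dimension and at any lattice size, we obtain the critical repulsion in closed form, with a relative error that vanishes as the lowest band becomes well localized. The hopping ratio $t/s$, previously required to be large, may be arbitrarily small. Below the boundary the magnetization collapses. We also prove an explicit criterion for ferromagnetism in a general Hubbard model. It yields models whose critical repulsion is arbitrarily close to the band width, which is the smallest value possible.
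\end{abstract}

\paragraph*{Introduction:}
Heisenberg's explanation of ferromagnetism \cite{Heis} involves a competition. Coulomb repulsion and the exclusion principle favor parallel spins, while the motion of the electrons favors singlets. The earliest rigorous examples in the Hubbard model avoid this competition, through infinite repulsion \cite{Nag} or a flat band \cite{flat}. Tasaki \cite{T95} then found models with dispersive bands and finite repulsion $U$ whose ground states are fully polarized. His decomposition into local Hamiltonians has since been applied to higher dimensions \cite{T03}, gapless bands \cite{TU}, $SU(n)$ fermions \cite{TK}, and bands with tunable quantum geometry \cite{KNKA}. It gives sufficient conditions, which are either left unevaluated or found by diagonalizing a small cluster. The position of the transition has been studied by perturbation theory and numerics \cite{Penc,AJ}.

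Here we prove upper and lower bounds on the critical repulsion that match asymptotically and do not depend on the volume. We do so in two regimes. The first consists of Tasaki's own models with a well localized lowest band, where the critical repulsion far exceeds the band width. In the second the two are comparable, and the threshold is given by Stoner's condition. To our knowledge, no matching bounds were known in either regime.

\paragraph*{Main results:}
Let $\cE=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even. Let $\cO$ be the set of its nearest-neighbor bonds, each regarded as an additional site, and put $\Lambda=\cE\cup\cO$. We write $p,q$ for sites of $\cE$ and $u$ for sites of $\cO$. For $\lambda,s,t,U>0$ let
\[
a_{p\sigma}=\lambda c_{p\sigma}-\sum_{u\ni p}c_{u\sigma},\qquad
b_{u\sigma}=\lambda c_{u\sigma}+\sum_{p\in u}c_{p\sigma},
\]
\begin{equation}
H=-s\sum_{p,\sigma}a^\dagger_{p\sigma}a_{p\sigma}
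+t\sum_{u,\sigma}b^\dagger_{u\sigma}b_{u\sigma}
+U\sum_{x\in\Lambda}n_{x\up}n_{x\dn}.
\label{H}
\end{equation}
The number of electrons is $N=L^d$. For $d=1$ this is the model of \cite{T95}, up to an additive constant.

The lowest band is $-s(\lambda^2+2d+2\sum_j\cos k_j)$, and the gap above it is $\Delta=\lambda^2(s+t)$. Filling this band with up spins gives an eigenstate $\Phi_{\rm ferro}$ of energy $E_0=-s(\lambda^2+2d)N$. Its spin multiplet contains all the lowest states with total spin $S_{\rm tot}=S_{\rm max}=N/2$.

We call a model {\em ferromagnetic} if all its ground states have $S_{\rm tot}=S_{\rm max}$. Raising $U$ does not affect the polarized states and lowers no energy. Hence there is a value $U_c\in[0,\infty]$ above which the model is ferromagnetic and below which it is not. Define
\begin{equation}
U_*=\lambda^2s\,\frac{2t+3s+\sqrt{12t^2+20st+9s^2}}{2t}.
\label{Ustar}
\end{equation}

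{\em Theorem I}---There is a constant $C_0$, depending only on $d$, with the following property. If $\epsilon=C_0\lambda^{-2}(1+s/t)<1$, then for every $L$
\begin{equation}
(1-\epsilon)U_*\le U_c\le(1+\epsilon)U_*.
\end{equation}

The theorems of \cite{T95,T03} require both $t/s$ and $U/s$ to be sufficiently large. Theorem~I shows that $t/s$ of order $\lambda^{-2}$ is enough, and it determines the repulsion that is needed. For $t\gg s$ one has $U_*\simeq(1+\sqrt3)\lambda^2s$, and for $t\ll s$ one has $U_*\simeq3\lambda^2s^2/t$.

The value $U_*$ is the zero of the exchange constant
\begin{equation}
J=J_+-J_-,\qquad
J_+=\frac{4U\Delta}{\lambda^4(U+2\Delta)},\qquad
J_-=\frac{4s}{\lambda^2}+\frac{4s^2}{U}.
\label{J}
\end{equation}
This constant also governs the two sides of the transition. Let $E_{\rm SW}(k)$ be the lowest energy with one down spin and crystal momentum $k$ relative to $\Phi_{\rm ferro}$, and put $\omega(k)=\sum_j(1-\cos k_j)$.

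{\em Theorem II}---There are constants $\lambda_0$ and $C_1$, depending only on $d$, such that the following hold for $\lambda\ge\lambda_0$, $\lambda^2s\le U\le\lambda^2\Delta$ and $\eta=C_1J_+/\lambda^2$.

(a) If $J>\eta$, then $|E_{\rm SW}(k)-E_0-J\omega(k)|\le\eta\,\omega(k)$ for all $k$. Moreover, let $E^{(j)}$ and $\xi^{(j)}$ be the $j$-th lowest eigenvalues of $H$ and of the Heisenberg ferromagnet $\sum_{\{p,q\}\in\cO}(\frac14-{\bf S}_p\cdot{\bf S}_q)$. Then $|E^{(j)}-E_0-J\xi^{(j)}|\le\eta\,\xi^{(j)}$ whenever $\xi^{(j)}\le\lambda^2/2$.

(b) If $J<0$, every ground state satisfies $S_{\rm tot}/S_{\rm max}\le2\sqrt{\eta/|J|}$.

Part (a) extends the spin-wave bounds of \cite{T95,T96}, which are asymptotically exact where $J\simeq2U/\lambda^4$, to the neighborhood of the transition. By part (b), at fixed $t/s$ and fixed $U/U_*<1$ with $U\ge\lambda^2s$, the magnetization is $O(1/\lambda)$.

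Formula (\ref{J}) is what formal perturbation theory predicts. Penc {\em et al.} \cite{Penc} carried out such expansions for a closely related chain, and their spin stiffness has the form of our $J$ at $t=\infty$. The difficulty lies in the error. Magnons cost only $O(L^{-2})$, so an estimate that allows a small error per site cannot establish full polarization. We bound the error by a small multiple of the Heisenberg Hamiltonian itself. We have not evaluated $C_0$, and we do not claim to enlarge the region found numerically in \cite{T95} at $\lambda=\sqrt2$.

The next results involve no expansion. Consider the Hubbard model with $N$ electrons on any finite set $\Lambda$, with any real symmetric hopping matrix $h$. Let $P$ project onto the $N$ lowest eigenvectors of $h$. Call $P$ {\em irreducible} if the pairs with $P_{xy}\ne0$ connect all sites with $P_{xx}\neq0$. Write $B\circ P$ for the entrywise product of matrices.

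{\em Theorem III}---Let $P$ be irreducible. Suppose that a number $\mu$ and a real positive semidefinite matrix $B$ satisfy
\begin{equation}
(\mu-h)P=P(B\circ P)P,
\label{crit}
\end{equation}
and that the $(N+1)$-th eigenvalue of $h$ is at least $\mu+\delta$, with $\delta>0$. If $\|B\|(1/U+2/\delta)<1$, the model is ferromagnetic.

This criterion is sharp for the following class.

{\em Theorem IV}---Let $P$ be a real irreducible projection of rank $N$, and let $\cA\subset\Lambda$ be a set on which $P_{xx}=\rho$ is constant. Suppose that the range of $P$ contains a unit vector supported in $\cA$ and another supported outside $\cA$. Let $\chi$ be multiplication by the indicator of $\cA$, and let
\[
h=-WP\chi P+(1-P)h'(1-P),\qquad W>0,
\]
where $h'$ is any real symmetric matrix with $h'\ge\Delta>2W/\rho$. Then the lowest band has width $W$, and
\begin{equation}
\frac W\rho\le U_c\le\frac W\rho\Bigl(1-\frac{2W}{\rho\Delta}\Bigr)^{-1}.
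\label{Stoner}
\end{equation}

The left side is Stoner's condition that the exchange splitting $\rho U$ exceed the band width. Finite-range examples in every dimension are given at the end.

\paragraph*{Proof of Theorems I and II:}
From now on $C$ and $O(\cdot)$ denote bounds that depend only on $d$. Put
\[
\nu=1/\lambda,\qquad\alpha=\lambda^2s,\qquad
\tU=\Bigl(\frac1U+\frac1{2\Delta}\Bigr)^{-1},
\]
so that $J_+=2\nu^4\tU$ and $J_-=4\nu^4(\alpha+\alpha^2/U)$.

Let $X$ be the antisymmetric matrix on $\Lambda$ whose nonzero entries are $X_{up}=-X_{pu}=1$ for $p\in u$. The matrix $(1-\nu^2X^2)^{-1/2}(1+\nu X)$ is orthogonal. Applying it to the $c_{x\sigma}$ gives canonical fermion operators $f_{x\sigma}$, which orthonormalize the $a$'s and $b$'s. Define
\[
m_x=\sum_\sigma f^\dagger_{x\sigma}f_{x\sigma},\qquad
D_x=f_{x\dn}f_{x\up},\qquad
D_{xy}=f_{x\dn}f_{y\up}+f_{y\dn}f_{x\up}.
\]
For $u=\{p,q\}$ let $\Pi_u$ project onto $m_p=m_q=0$, and set $T_u=\Pi_uD_{pq}$. Then $\frac12T_u^\dagger T_u$ projects onto the states in which $p$ and $q$ are singly occupied and form a singlet. Let
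\[
\cH=\frac12\sum_uT_u^\dagger T_u,\qquad
\cC=\sum_pD_p^\dagger D_p+\sum_um_u.
\]
Since there are $N$ electrons, $\cC$ equals the number of sites $p$ with $m_p=0$. The operator $\cH$ commutes with every $m_x$. On the subspace $\cC=0$ it is the Heisenberg ferromagnet of Theorem~II.

{\em Lemma}---There are $\lambda_0$ and $C_1$ such that, for $\lambda\ge\lambda_0$, $U\ge\alpha$ and $\eta=C_1\nu^2J_+$,
\begin{equation}
H-E_0\ge(J-\eta)\cH+\nu^2\tU\cC.
\label{low}
\end{equation}
If also $U\le\lambda^2\Delta$, there is a unitary $G$, commuting with spin rotations and translations, such that
\begin{equation}
\av{G\psi_0,(H-E_0)G\psi_0}\le(J+\eta)\av{\psi_0,\cH\psi_0}
\quad\mbox{whenever }\cC\psi_0=0.
\label{upp}
\end{equation}

The Lemma is proved in the next part. For Theorem~I take $C_0>\max\{2C_1,\lambda_0^2,4\}$, so that $\epsilon<1$ implies $\lambda>\lambda_0$. Consider
\[
r=\frac{J_-}{J_+}=\Bigl(1+\frac\alpha U\Bigr)\Bigl(\frac\alpha\Delta+\frac{2\alpha}U\Bigr).
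\]
At $U=U_*>2\alpha$ we have $r=1$, that is, $r-\alpha/\Delta=t/(s+t)$. The function $U(r-\alpha/\Delta)$ decreases with $U$.

If $U\ge(1+\epsilon)U_*$, it follows that $r<1-C_0\nu^2/2$, so $J>\eta$. By (\ref{low}), any state with energy at most $E_0$ is annihilated by $\cC$ and $\cH$. It therefore has $S_{\rm tot}=S_{\rm max}$.

If $U\le(1-\epsilon)U_*$, then $r\ge1+C_0\nu^2$, so $J<-\eta$. This forces $U\le\lambda^2\Delta$, since otherwise $r\le(1+\nu^2)(1+2\nu^2)\le1+4\nu^2$. For $U\ge\alpha$, (\ref{upp}) now gives a state below $E_0$. For $U<\alpha$, use the state obtained at $U=\alpha$, where $r\ge4$; lowering $U$ does not raise its energy. This proves Theorem~I.

In Theorem~II(a), the right side of (\ref{low}) is at least $\nu^2\tU=\lambda^2J_+/2$ on the subspace $\cC\ge1$. The min-max principle, applied to (\ref{low}) and (\ref{upp}), gives the bounds on $E^{(j)}$. The sector with one down spin and momentum $k$ contains exactly one state with $\cC=0$. On it $\cH=\omega(k)\le2d$, which is at most $\lambda^2/2$ after enlarging $\lambda_0$. The same argument therefore bounds $E_{\rm SW}(k)$.

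For part (b), let $\xi_{\max}\le dN$ be the largest eigenvalue of $\cH$ on $\cC=0$. Gaussian domination for the Heisenberg antiferromagnet on an even torus \cite{DLS}, taken with a uniform field $\theta\ge0$, states that on this subspace
\[
\cH+\theta S^{(3)}_{\rm tot}\le\xi_{\max}+\theta^2N/(8d).
\]
A sector with fixed occupation numbers and $\cC=n$ has at most $2n$ sites $p$ with $m_p\ne1$, and at most $n$ electrons in $\cO$. Placing an auxiliary spin on each such $p$ can only increase $\cH$. Hence the inequality holds on the whole space if $\frac32\theta\cC$ is added on the right.

Take a ground state with $S^{(3)}_{\rm tot}=S_{\rm tot}=S$, and choose $\theta=4dS/N\le2d$. Then $\av\cH\le\xi_{\max}-2dS^2/N+3d\av\cC$. For large $\lambda$ we have $3d(|J|+\eta)\le\nu^2\tU$, because $|J|+\eta\le C\nu^4\tU$. Thus (\ref{low}) and (\ref{upp}) give
\[
-(|J|+\eta)(\xi_{\max}-2dS^2/N)\le\av{H-E_0}\le-(|J|-\eta)\xi_{\max}.
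\]
Consequently $S^2/N^2\le\eta/(|J|+\eta)$, which proves (b).

\paragraph*{Proof of Lemma:}
Since $U,\Delta\ge\alpha$, we have $\frac23\alpha\le\tU\le\min\{U,2\Delta\}$. We write $\av\cdot$ for the quadratic form in a vector $\psi$. For a family of vectors $v=(v_x)$ we put $\|v\|^2=\sum_x\|v_x\|^2$, and similarly for inner products. Subscripts $\cE$ and $\cO$ restrict a family to these sets.

{\em A local estimate.} Regard $p$ and $u$ as adjacent when $p\in u$. Call a state {\em aligned} in a ball $\Omega\subset\Lambda$ if $m_p=1$ and $m_u=0$ throughout $\Omega$, and the state is symmetric in the spins at the sites $p\in\Omega$. Suppose that each operator $O_x$ has norm at most one and annihilates the states aligned in the ball of radius $\ell\ge1$ about $x$. Then
\begin{equation}
\sum_x\|O_x\psi\|^2\le C^\ell\av{\cC+\cH}.
\label{loc}
\end{equation}

To see this, let $F$ project onto the aligned states, so that $\|O_x\psi\|\le\|(1-F)\psi\|$. Where the occupation numbers in $\Omega$ are wrong, we have $1-F\le\sum_{p\in\Omega}(m_p-1)^2+\sum_{u\in\Omega}m_u$. Where they are right, $F$ is the average of all permutations of the spins. Each permutation is a product of at most $|\Omega|^2$ exchanges across bonds within $\Omega$, and the exchange across $u$ moves $\psi$ by $\sqrt2\|T_u\psi\|$. So there $1-F\le2|\Omega|^4\sum_{u\in\Omega}T_u^\dagger T_u$. Summing over $x$ and using $\sum_p(m_p-1)^2\le2\cC$ gives (\ref{loc}).

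{\em Expansion of the energy.} Put $\Gamma_x=c_{x\dn}c_{x\up}$. In the new modes,
\[
H-E_0=-s\sum_{\{p,q\}\in\cO}\sum_\sigma(f^\dagger_{p\sigma}f_{q\sigma}+{\rm h.c.})+K+U\sum_x\Gamma_x^\dagger\Gamma_x,
\]
where $K$ is the one-body operator on $\cO$ with matrix $\Delta+2ds-tX^2$. Since $0\le-X^2\le4d$,
\begin{equation}
\Delta\sum_um_u\le K\le(1+4d\nu^2)\Delta\sum_um_u.
\label{K}
\end{equation}
Inserting $c=(1-\nu X)(1-\nu^2X^2)^{-1/2}f=(1-\nu X+\frac12\nu^2X^2+\cdots)f$ gives
\begin{align*}
\Gamma_p&=D_p+\nu\sum_{u\ni p}D_{pu}-\frac{\nu^2}2\sum_{u\ni p}T_u+R_p,\\
\Gamma_u&=D_u-\nu\sum_{p\in u}D_{pu}+\nu^2T_u+R_u.
\end{align*}
The terms of order $\nu^2$ and $\nu^3$ in $R_x$ are multiples of $D_p$, of $D_{pq}-T_{\{p,q\}}$, or of pair annihilators with an index in $\cO$. Each vanishes unless a nearby $p$ is doubly occupied or a nearby $u$ is occupied. For $n\ge4$, the term of order $\nu^n$ has norm at most $(C\nu)^n$. It is a combination of $D_y$ and $D_{yz}$ within distance $n$ of $x$, so (\ref{loc}) applies to it. For small $\nu$, the triangle inequality gives
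\[
\|R\psi\|^2\le C\nu^4\cN,\qquad\cN=\av{\cC+\nu^4\cH}.
\]

The terms of order $\nu$ need a separate bound. Define
\begin{equation}
\cN'=\sum_u\av{m_u-2\Pi_uD_u^\dagger D_u}
=\sum_u\av{m_u}-2\|\Pi D_\cO\psi\|^2.
\label{Np}
\end{equation}
Each operator in the first sum is nonnegative. It is at least one when $u$ and an adjacent $p$ are both occupied, and $D_{pu}$ vanishes otherwise. Setting $y_u=\nu^2T_u\psi$ and $Y_p=\sum_{u\ni p}y_u$, we obtain
\begin{equation}
\begin{gathered}
\Gamma_p\psi=D_p\psi-\tfrac12Y_p+e_p,\qquad
\Gamma_u\psi=D_u\psi+y_u+e_u,\\
\|e\|^2\le C(\nu^2\cN'+\nu^4\cN).
\end{gathered}
\label{Gam}
\end{equation}

For distinct bonds $u=\{p,q\}$ and $u'=\{p,q'\}$, the product $\av{T_u\psi,T_{u'}\psi}$ involves only the component of $\psi$ with $m_{q'}=0$ on the left and that with $m_q=0$ on the right. Hence
\begin{equation}
\|y\|^2=2\nu^4\av\cH,\qquad
\|Y\|^2=4\nu^4\av\cH+O(\nu^4\av\cC).
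\label{Y}
\end{equation}

Finally consider the hopping on a bond $u=\{p,q\}$. The part connecting $(m_p,m_q)=(1,1)$ with $(2,0)$ and $(0,2)$ is exactly $(D_p^\dagger+D_q^\dagger)T_u+{\rm h.c.}$ The rest acts within the sectors $m_p+m_q=1$ and $3$, so it is bounded by $(m_p-1)^2+(m_q-1)^2$. Since $s=\nu^2\alpha$,
\begin{equation}
\av{H-E_0}=U\|\Gamma\psi\|^2-2\alpha\,{\rm Re}\av{D_\cE\psi,Y}+\av K+O(\nu^2\alpha\av\cC).
\label{en}
\end{equation}

{\em The lower bound.} On $\cE$, eliminate $D_p\psi$ by (\ref{Gam}) and complete the square:
\[
U\|\Gamma_\cE\psi\|^2-2\alpha\,{\rm Re}\av{D_\cE\psi,Y}
\ge-(\alpha+\alpha^2/U)\|Y\|^2-2\alpha\|e\|\|Y\|.
\]
On $\cO$, use $\Pi_uy_u=y_u$ and the inequality $U\|v\|^2+2\Delta\|v'\|^2\ge\tU\|v-v'\|^2$:
\[
U\|\Pi\Gamma_\cO\psi\|^2+2\Delta\|\Pi D_\cO\psi\|^2
\ge\tU\|y\|^2-2\tU\|e\|\|y\|.
\]
Combining these with (\ref{K})--(\ref{en}) gives
\begin{align}
\av{H-E_0}&\ge J\av\cH+\Delta\cN'-C\nu\tU\sqrt{\cN\cN'}-C\nu^2\tU\cN\nonumber\\
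&\ge J\av\cH-C_2\nu^2\tU\cN.
\label{sharp}
\end{align}
The last step uses $\tU\le2\Delta$, and $C_2$ depends only on $d$.

A cruder bound controls $\cC$. By (\ref{Gam}) and $\cN'\le\av\cC$, we have $\|\Gamma_\cE\psi\|^2\ge\frac12\|D_\cE\psi\|^2-C\nu^4\av\cH-C\nu^2\av\cC$. Also $2\alpha\|D_\cE\psi\|\|Y\|\le\frac18\tU\av\cC+C\nu^4\tU\av\cH$. Since $U\ge\tU$ and $\Delta\ge\tU/2$, (\ref{en}) gives, for small $\nu$,
\begin{equation}
\av{H-E_0}\ge\tfrac14\tU\av\cC-C\nu^4\tU\av\cH.
\label{crude}
\end{equation}
Average (\ref{crude}), with weight $4(C_2+1)\nu^2$, and (\ref{sharp}), with the remaining weight. Because $|J|\le C\nu^4\tU$, the result is (\ref{low}).

{\em The upper bound.} We use a transformation of Schrieffer--Wolff type \cite{SW}. Put $\beta=\frac12+\alpha/U\le\frac32$ and $\gamma=U/(U+2\Delta)<1$, and define
\[
A_u=\Bigl(\beta\sum_{p\in u}D_p^\dagger-\gamma D_u^\dagger\Bigr)T_u-{\rm h.c.},
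\qquad A=\sum_uA_u,\qquad G=e^{\nu^2A}.
\]
Let $\cC\psi_0=0$, $\psi=G\psi_0$ and $\xi=\av{\psi_0,\cH\psi_0}$. Let $Z_u$ project onto the range of $m_u-2\Pi_uD_u^\dagger D_u$.

For $O=T_u$, $D_p$, $D_u$ or $Z_u$, expand $G^\dagger OG$ in nested commutators with $A$. The $j$-th commutator meets at most $Cj$ of the operators $A_u$. So the term of order $n\ge1$ has norm at most $(C\nu^2)^n$, and is a sum of products of $O$ and of $A_u$'s within distance $Cn$. Each factor annihilates the states aligned in that ball. By (\ref{loc}), for $j=1,2$, the terms of order $n\ge j$ applied to $\psi_0$ form a family of norm $O(\nu^{2j}\sqrt\xi)$.

For $O=D_u$ or $Z_u$ this bound gains a factor $\gamma$. Indeed, the $\gamma$-independent part of $A$ conserves every $m_u$, so the products containing only that part annihilate $\psi_0$.

The operators $D_p$, $D_u$ and $Z_u$ annihilate $\psi_0$, and direct inspection gives
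\[
D_pA\psi_0=\beta\sum_{u\ni p}T_u\psi_0,\qquad
D_uA\psi_0=-\gamma T_u\psi_0,\qquad Z_uA\psi_0=0.
\]
Therefore $y_u=\nu^2GT_u\psi_0$ up to a family of norm $O(\nu^4\sqrt\xi)$, and
\[
\|D_\cE\psi-\beta Y\|\le C\nu^4\sqrt\xi,\qquad
\|D_\cO\psi+\gamma y\|\le C\gamma\nu^4\sqrt\xi,\qquad
\cN'\le C\gamma^2\nu^8\xi.
\]
It follows that $\av\cH=(1+O(\nu^2))\xi$ and $\cN\le C\nu^4\xi$. By (\ref{Gam}), $\Gamma_p\psi=(\alpha/U)Y_p$ and $\Gamma_u\psi=(1-\gamma)y_u$, again up to $O(\nu^4\sqrt\xi)$.

Insert these relations in (\ref{en}), and use (\ref{K}), (\ref{Np}) and $U(1-\gamma)=2\Delta\gamma=\tU$. We find
\[
\av{H-E_0}\le\tU\|y\|^2-(\alpha+\alpha^2/U)\|Y\|^2+C(\nu^6\tU+\nu^8U)\xi.
\]
The assumption $U\le\lambda^2\Delta$ gives $\nu^2U\le\tU$ when $\lambda^2\ge2$. Now (\ref{Y}) yields (\ref{upp}), and the Lemma follows.

\paragraph*{Proof of Theorems III and IV:}
We write the band energy as a difference of a two-hole term and a two-electron term. Positivity of such terms is a standard tool for reduced density matrices \cite{GP}, recently applied to flat bands \cite{boot}. Decompositions into squares were used for ferromagnets with direct exchange in \cite{KSV}.

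Put $\bar c_{x\sigma}=\sum_yP_{xy}c_{y\sigma}$, $c'_{x\sigma}=c_{x\sigma}-\bar c_{x\sigma}$ and $\bar\Gamma_x=\bar c_{x\dn}\bar c_{x\up}$. The operator $N'=\sum_{x,\sigma}c'^\dagger_{x\sigma}c'_{x\sigma}$ counts the electrons above the band. The anticommutation relations give
\[
[\bar\Gamma_x,\bar\Gamma_y^\dagger]=P_{xy}^2-P_{xy}\sum_\sigma\bar c^\dagger_{y\sigma}\bar c_{x\sigma}.
\]
Multiply by $B_{xy}$, sum, and use (\ref{crit}). With $E_0={\rm Tr}\,hP$, which is the lowest energy at $S_{\rm tot}=S_{\rm max}$, we obtain
\begin{align*}
H-E_0&\ge\sum_{x,y}B_{xy}\bigl(\bar\Gamma_x\bar\Gamma_y^\dagger-\bar\Gamma_y^\dagger\bar\Gamma_x\bigr)+H_{\rm flat}\\
&\ge H_{\rm flat}-\|B\|\sum_x\bar\Gamma_x^\dagger\bar\Gamma_x,
\end{align*}
where $H_{\rm flat}=\delta N'+U\sum_x\Gamma_x^\dagger\Gamma_x$.

Since $\bar\Gamma_x=\Gamma_x+c_{x\up}c'_{x\dn}-\bar c_{x\dn}c'_{x\up}$, we have
\[
\|\bar\Gamma_x\psi\|\le\|\Gamma_x\psi\|+\|c'_{x\dn}\psi\|+\|c'_{x\up}\psi\|.
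\]
The Schwarz inequality then gives $\sum_x\bar\Gamma_x^\dagger\bar\Gamma_x\le(1/U+2/\delta)H_{\rm flat}$. Hence
\[
H-E_0\ge\bigl\{1-\|B\|(1/U+2/\delta)\bigr\}H_{\rm flat},
\]
and every ground state of $H$ is annihilated by $H_{\rm flat}$. This operator is a Hubbard Hamiltonian whose single-electron ground space is the range of $P$, of dimension $N$. By Mielke's theorem \cite{Mielke}, for irreducible $P$ all its $N$-electron ground states have $S_{\rm tot}=N/2$. This proves Theorem~III.

In Theorem~IV, let $\phi$ and $\phi'$ be the given vectors inside and outside $\cA$. They are eigenvectors of $h$ with eigenvalues $-W$ and $0$, which are the edges of the lowest band. Theorem~III with $B=(W/\rho)\chi$, $\mu=0$ and $\delta=\Delta$ gives the upper bound in (\ref{Stoner}). For the lower bound, start from the filled up-spin band, remove the electron in $\phi'$, and add a down-spin electron in $\phi$. The resulting state has energy $E_0-W+\rho U$, which is below $E_0$ when $U<W/\rho$.

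\paragraph*{Models with the Stoner threshold:}
We give two translation-invariant families with $N=L^d$. In both, $P$ has finite range. So does $h$ for any finite-range $h'$, which is free to give dispersion to the upper bands.

For the first family, place two sites $(u,+)$ and $(u,-)$ on each bond $u=\{p,p+e_j\}$ of $\cE$. Let $w_p$ have modulus $(4d)^{-1/2}$ on the $4d$ sites of the bonds containing $p$, and vanish elsewhere. Take its sign to be negative on the sites $(\{p-e_j,p\},-)$ and positive on the others. The $w_p$ are orthonormal, and the projection $P$ onto their span is irreducible. For $d=1$ it is the band projection of a Creutz ladder \cite{Creutz}.

Let $\cA$ be the set of sites $(u,+)$. Then $\rho=1/(2d)$, and the lowest band is the cosine band $-\frac W2(1+\frac1d\sum_j\cos k_j)$. Its state at $k=0$ is supported in $\cA$, and its state at $k=(\pi,\dots,\pi)$ outside $\cA$. Thus, for $\Delta>4dW$ and every even $L\ge4$,
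\[
2dW\le U_c\le\frac{2dW}{1-4dW/\Delta}.
\]

For the second family, fix $n\ge1$ and let $g(k)=((1+e^{ik})/2)^n$. By the Fej\'er--Riesz theorem there is a trigonometric polynomial $v$ with real coefficients such that $|v|^2+|g|^2=1$. Use $d+1$ sites per cell and an even $L>2n$. Let $P$ project onto the band with the normalized Bloch vector
\[
\phi_0(k)=\prod_{i=1}^dv(k_i),\qquad
\phi_j(k)=g(k_j)\prod_{i<j}v(k_i)\quad(j=1,\dots,d).
\]
Let $\cA$ be the sublattice labeled $0$. The state at $k=(\pi,\dots,\pi)$ is supported in $\cA$, and that at $k=0$ outside it. Neighboring sites of $\cA$ have $P_{xy}\ne0$, because the first Fourier coefficient of $|v|^2$ is nonzero. Every other sublattice is joined to $\cA$, because $\phi_j\bar\phi_0\ne0$ when no $k_i$ is $0$ or $\pi$. So $P$ is irreducible, and Theorem~IV applies with
\[
\rho=\Bigl(1-4^{-n}\binom{2n}{n}\Bigr)^d.
\]

Taking $n$ and $\Delta/W$ large makes $U_c/W$ as close to one as desired, uniformly in $L$. On the other hand, moving one electron from the top of the occupied band to its bottom, with its spin reversed, shows that every Hubbard model has $U_c\ge W$. This is the bound $U\ge4s$ of \cite{T95}. It therefore cannot be improved by any constant factor, in any dimension.

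\end{document}
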